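\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{A short proof that the Ricci flow preserves mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dai and Ma on the ADM mass of an ALE space under the Ricci flow, in the sharper form due to McFeron and Sz\'ekelyhidi. The change of mass between the times $0$ and $t$ is the flux at infinity of the gradient of $\int_0^tR\,ds$. This function is integrable, and the mean value theorem then forces the flux to vanish. No local parabolic estimate for the scalar curvature is needed.
\end{abstract}

\section{Introduction}

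The Ricci flow $\pt_tg=-2Rc$ spreads curvature much as the heat equation spreads heat \cite{H95}. One therefore expects that, in finite time, it cannot change a quantity measured at infinity. This note gives an elementary proof of that fact for the mass of general relativity.

A complete manifold $(M^n,g)$, $n\geq3$, is \emph{asymptotically locally Euclidean} (ALE) of order $\tau>0$ if the complement of a compact set has a chart onto $\{|x|>r_0\}/G$, with $G\subset O(n)$ finite and acting freely, in which
\begin{equation}\label{ale}
g_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad \pt_kg_{ij}=O(r^{-\tau-1}),\qquad |Rm|=O(r^{-\tau-2}).
\end{equation}
Here $r=|x|$. It is \emph{asymptotically Euclidean} (AE) if $G$ is trivial. We write out the case of one end; with several ends, the arguments at infinity apply to each separately. The ADM mass \cite{ADM} is
\begin{equation}\label{mass}
m(g)=\lim_{\rho\to\infty}\Phi_\rho(\beta),\qquad \beta_j=\pt_ig_{ij}-\pt_jg_{ii},
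\end{equation}
where $\Phi_\rho$ is the normalized Euclidean flux
$$
\Phi_\rho(X)=\frac1{4|S^{n-1}||G|}\int_{|x|=\rho}X_j\frac{x_j}{\rho}\,dS .
$$
The mass is defined, and independent of the chart, when $\tau>\frac{n-2}2$ and the scalar curvature $R$ is integrable \cite{B86,C86}. As in \cite{DM}, these two conditions are understood whenever the mass is discussed.

We also cover two variants of the definition. Dai and Ma \cite{DM} work with the intrinsic conditions
\begin{equation}\label{intr}
|Rm|=O(d^{-\tau-2}),\qquad \mathrm{Vol}(B_\rho)\geq V\rho^n,
\end{equation}
where $d$ is the distance to a base point and $V>0$. They obtain the chart from the theorem of Bando, Kasue and Nakajima that (\ref{intr}) implies ALE \cite[Theorem 1.1]{BKN}. The AE case is then the one in which the asymptotic volume ratio $1/|G|$ equals $1$. The other variant adds to (\ref{ale}) the bound
\begin{equation}\label{c2}
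\pt_k\pt_lg_{ij}=O(r^{-\tau-2}).
\end{equation}

\begin{Thm}[\cite{DM,MS}]\label{mt}
Let $g(t)$, $0\leq t\leq T<\infty$, be a smooth Ricci flow with uniformly bounded curvature, and let $g(0)$ be ALE (resp.\ AE) of order $\tau>0$.

A). Each $g(t)$ is ALE (resp.\ AE) of order $\tau$ in the chart of $g(0)$, uniformly in $t$. The conditions (\ref{intr}) and the asymptotic volume ratio are preserved. So is (\ref{c2}), after a change of chart.

B). If $R(0)\in L^1$ and
\begin{equation}\label{rc2}
\int_0^T\!\!\int_M|Rc|^2\,dV\,dt<\infty,
\end{equation}
then $R(t)$ is bounded in $L^1$. Condition (\ref{rc2}) holds if $\tau>\frac{n-4}2$. If $R(0)=O(r^{-q})$, $q>0$, then $R(t)=O(r^{-\min\{q,2\tau+4\}})$ uniformly in $t$.

C). If $\tau>\frac{n-2}2$ and $R(0)\in L^1$, then $m(t)=m(g(t))$ is defined for all $t$. The formula
\begin{equation}\label{rate}
m'(t)=\lim_{\rho\to\infty}\Phi_\rho(\pt R(t))
\end{equation}
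holds for every $t>0$, and for $t=0$ whenever the limit exists.

D). Under the hypotheses of C), $m(t)=m(0)$ for all $t$.
\end{Thm}

This contains \cite[Theorem 1]{DM}. There, B) carries the extra hypothesis that $R=O(r^{-\sigma})$ uniformly for some $\sigma\geq n-2$. That hypothesis and (\ref{rc2}) are asserted when $q>n$ and $\tau>\frac{n-4}2$, and when $\tau>\max\{n-4,\frac{n-2}2\}$; both assertions can be read off from A) and B). Invariance of the mass is stated there when $q>n$, when $\tau>n-3$ (so when $n=3$), and when $\pt^3g(0)=O(r^{-\tau-3})$ with $n\leq6$ or $\tau>n-4$. All these are cases of D). The proviso at $t=0$ in C) is necessary; see Remark \ref{t0}.

Dai and Ma deduce invariance from (\ref{rate}) and pointwise decay of $\nabla R$. Oliynyk and Woolgar \cite{OW} independently obtained it for $\tau>\max\{n-4,\frac{n-2}2\}$ by estimating $g(t)-g(0)$ in weighted Sobolev spaces. The closest work to ours is that of McFeron and Sz\'ekelyhidi \cite[Section 3]{MS}, who reached the full range $\tau>\frac{n-2}2$ on AE manifolds. They bound the tails of $\int|R|$ uniformly in time. They then use the parabolic local maximum principle, interior $L^p$ estimates and a covering argument to show that $\int_{|x|=\rho}|\nabla R|\to0$ uniformly for $t\geq t_0>0$, and they treat $t=0$ separately. The later proof of Li \cite[Theorem 2.2]{Li} quotes these steps.

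We avoid them by integrating in time before letting $\rho\to\infty$. The Bianchi identity gives
$$
m(t)-m(0)=\lim_{\rho\to\infty}\Phi_\rho(\pt U),\qquad U=\int_0^tR\,ds .
$$
The limit exists because both masses do, so the gradient of $U$ need not be estimated. A nonzero limit would make the spherical mean of $U$ behave like $r^{2-n}$, which is not integrable. Formula (\ref{rate}) plays no part in this argument, and we derive it afterwards from the Euclidean heat kernel. As far as we know, these two arguments are new here. Our Lemma \ref{flux} amounts to averaging the flux over radii, a device used for the mass of rough metrics in \cite{LL} and, along the Ricci--DeTurck flow, in \cite{BG}.

The other steps are shortened versions of known ones. Weighting by powers of $r$ and the use of the Bianchi identity come from \cite{DM}, although an explicit barrier replaces the noncompact maximum principles quoted there. Keeping one chart for all times follows \cite{Li}. The $L^1$ estimate is the simple version of \cite[Lemma 10]{MS} suggested in the remark after that lemma.

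Section 2 recalls standard facts, Section 3 proves A), and Section 4 proves B)--D). The statement about (\ref{c2}), which is not used in those sections, is left to Section 5. Constants $C$ may depend on the flow and on the exponents, but not on the point or the time unless we say so.

\section{Preliminaries}

Write $\Box=\pt_t-\Delta_{g(t)}$. We use the following textbook facts \cite[Chapters 2 and 6]{CLN}. Along the Ricci flow,
$$
\Box R=2|Rc|^2,\qquad \pt_t\,dV=-R\,dV,\qquad |\pt_t\Gamma|\leq C|\nabla Rc|,
$$
where $\Gamma$ denotes the Christoffel symbols, and
\begin{equation}\label{evol}
\begin{aligned}
\Box|Rm|^2&\leq-2|\nabla Rm|^2+C|Rm|^3,\\
\Box|\nabla Rm|^2&\leq-2|\nabla^2Rm|^2+C|Rm||\nabla Rm|^2,\\
\Box|\nabla^2Rm|^2&\leq C|Rm||\nabla^2Rm|^2+C|\nabla Rm|^2|\nabla^2Rm|.
\end{aligned}
\end{equation}
For a complete flow with bounded curvature on $[0,T]$, the metrics $g(t)$ are uniformly equivalent, and Shi's estimates \cite{Shi} give
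\begin{equation}\label{shi}
|\nabla^kRm|\leq Ct^{-k/2},\qquad k=1,2 .
\end{equation}

Take $r_0>1$ and extend $r$ to a smooth function $r\geq1$ on $M$. Its gradient and Hessian are bounded at $t=0$. Since $t^{-1/2}$ is integrable, (\ref{shi}) bounds $\Gamma(t)-\Gamma(0)$. Hence
\begin{equation}\label{r}
|\nabla r|+|\Delta r|\leq C\quad\text{on }M\times[0,T].
\end{equation}

\section{Preservation of the ALE structure}

All the decay of $Rm$ that we need is contained in one estimate.

\begin{Prop}\label{decay}
For $k=0,1,2$ we have $|\nabla^kRm|\leq Ct^{-k/2}r^{-\tau-2}$.
\end{Prop}

It follows from a comparison lemma.

\begin{Lem}\label{barrier}
Let $u$ be smooth and bounded on $M\times[0,T]$, and let $A,\sigma>0$. If $\Box u\leq A(|u|+r^{-\sigma})$ and $u(\cdot,0)\leq Ar^{-\sigma}$, then $u\leq Cr^{-\sigma}$.
\end{Lem}

\begin{proof}
For $\ep>0$ put $w=e^{\lambda t}(Ar^{-\sigma}+\ep r)$. By (\ref{r}) we can choose $\lambda>0$, independent of $\ep$, so that $\Box w>(A+1)w$. We have $u<w$ at $t=0$, and for all $t$ outside a fixed compact set. At a first point of contact we would have $\Box w\leq\Box u\leq(A+1)w$, which is impossible. So $u<w$ everywhere. Let $\ep\to0$.
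\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
The usual Bernstein quantity
$$
u=|Rm|^2+t|\nabla Rm|^2+t^2|\nabla^2Rm|^2
$$
is bounded, by (\ref{shi}). The negative terms in (\ref{evol}) absorb the terms that come from differentiating $t$ and $t^2$, so $\Box u\leq Cu^{3/2}\leq Cu$. At $t=0$ we have $u=|Rm|^2\leq Cr^{-2\tau-4}$. Apply Lemma \ref{barrier}.
\end{proof}

\begin{proof}[Proof of A), apart from (\ref{c2})]
Integrating $\pt_tg$ and $\pt_t\Gamma$ in time, we get
\begin{equation}\label{close}
|g(t)-g(0)|+|\Gamma(t)-\Gamma(0)|\leq Cr^{-\tau-2}.
\end{equation}
Since $\pt_kg_{ij}=\Gamma^l_{ki}g_{lj}+\Gamma^l_{kj}g_{il}$, the bounds (\ref{ale}) hold uniformly in $t$ in the original chart. The group $G$ is unchanged, and hence so is the asymptotic volume ratio. The conditions (\ref{intr}) for $g(t)$ follow from Proposition \ref{decay} and the equivalence of the metrics.
\end{proof}

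\section{The change of mass}

We begin with the integrability of the scalar curvature.

\begin{proof}[Proof of B)]
Proposition \ref{decay} gives $|Rc|^2\leq Cr^{-2\tau-4}$. This implies (\ref{rc2}) when $\tau>\frac{n-4}2$. It also gives the last claim of B), by Lemma \ref{barrier} applied to $R$ and to $-R$.

For the first claim let $u=(R^2+a^2)^{1/2}$ and $\phi=e^{-\ep r}$, with $0<a,\ep\leq1$. Convexity gives $\Box u\leq2|Rc|^2$, and (\ref{r}) gives $\Delta\phi\leq C\phi$. For $t$ away from $0$, the quantities $u$, $\nabla u$, $\Delta u$, $\pt_tu$ are bounded, while $\phi$ decays exponentially. So we may differentiate under the integral and integrate by parts:
\begin{align*}
\frac d{dt}\int_M\phi u\,dV&\leq\int_M\big(u\Delta\phi-R\phi u+2\phi|Rc|^2\big)\,dV\\
&\leq C\int_M\phi u\,dV+2\int_M|Rc|^2\,dV,
\end{align*}
with $C$ independent of $a$ and $\ep$. The integral of $\phi u$ is continuous on $[0,T]$. Apply Gronwall's inequality, let $a\to0$, and then let $\ep\to0$. The result is
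\[
\|R(t)\|_{L^1}\leq e^{CT}\Big(\|R(0)\|_{L^1}+2\int_0^T\!\!\int_M|Rc|^2\,dV\,dt\Big).\qedhere
\]
\end{proof}

For the rest of this section assume $\tau>\frac{n-2}2$ and $R(0)\in L^1$. By B), $R(t)$ is bounded in $L^1$. We work on $\{|x|>r_0\}\subset\RR^n$, with $r_0$ so large that $dV$ is uniformly comparable to $dx$. Put
$$
N=2\tau+2>n .
$$
Functions that are $O(r^{-N})$ are integrable, and vector fields that are $O(r^{1-N})$ have flux tending to zero.

The standard argument \cite{B86} now shows that the limit $m(t)$ exists. The coordinate formula for $R$ and (\ref{ale}) give
$$
R=\pt_j\big(g^{ik}\Gamma^j_{ik}-g^{ij}\Gamma^k_{ik}\big)+O(r^{-N}).
$$
The field in parentheses has integrable divergence, so its flux converges, and it equals $\beta+O(r^{1-N})$.

The main point is the following fact from calculus.

\begin{Lem}\label{flux}
Let $U$ be a $C^1$ integrable function on $\{|x|>r_0\}$. If $\Phi_\rho(\pt U)$ has a limit as $\rho\to\infty$, then the limit is zero.
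\end{Lem}

\begin{proof}
Let $f(\rho)=\int_{S^{n-1}}U(\rho\theta)\,d\theta$. Then $\rho^{n-1}f(\rho)$ is integrable, and $\Phi_\rho(\pt U)$ is a fixed multiple of $\rho^{n-1}f'(\rho)$. If $\rho^{n-1}f'(\rho)\to c$, the mean value theorem gives
$$
\rho^{n-1}\big(f(\rho+1)-f(\rho)\big)\to c .
$$
The left side is an integrable function of $\rho$, so $c=0$.
\end{proof}

\begin{proof}[Proof of D)]
We have $\pt_t\beta_j=-2(\pt_iR_{ij}-\pt_jR_{ii})$. Replace the partial derivatives by covariant ones and the Euclidean traces by traces with respect to $g$. The errors have the form $\Gamma*Rc$ and $(g^{-1}-\delta)*\nabla Rc$. By Proposition \ref{decay} and the contracted Bianchi identity $2\nabla^iR_{ij}=\pt_jR$,
$$
\pt_t\beta=\pt R+O(t^{-1/2}r^{-N}).
$$
Integration in time gives
$$
\beta(t)-\beta(0)=\pt U+O(r^{-N}),\qquad U=\int_0^tR(\cdot,s)\,ds .
$$
Thus $\Phi_\rho(\pt U)\to m(t)-m(0)$. Since $U$ is integrable by B), Lemma \ref{flux} yields $m(t)=m(0)$.
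\end{proof}

\begin{proof}[Proof of C)]
We know that $m(t)$ exists and that $m'=0$, so we must show that $\Phi_\rho(\pt R(t))\to0$. The claim at $t=0$ is Lemma \ref{flux}. Fix $t>0$, and let constants depend on $t$.

Let $v=\chi R$ on $\RR^n\times[t/2,t]$, where the cutoff $\chi(x)$ vanishes for $|x|\leq2r_0$ and equals $1$ near infinity. For the Euclidean Laplacian $\Delta_0$ we have
$$
(\pt_t-\Delta_0)R=2|Rc|^2+(g^{ij}-\delta^{ij})\nabla_i\nabla_jR-\Gamma^k_{ii}\pt_kR .
$$
By Proposition \ref{decay}, $E=(\pt_t-\Delta_0)v$ therefore satisfies $|E|\leq C(1+|x|)^{-N}$. As $v$ is bounded, Duhamel's formula holds with the Euclidean heat kernel $H_s$:
$$
v(t)=v_1+v_2,\qquad v_1=H_{t/2}*v(t/2),\qquad v_2=\int_0^{t/2}H_s*E(t-s)\,ds .
$$
Both $v_1$ and $\Delta_0v_1$ are convolutions of integrable functions. So the flux of $\pt v_1$ converges, by the divergence theorem, and its limit is zero, by Lemma \ref{flux}. For $v_2$ we use
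$$
(1+|x-y|)^{-N}\leq\frac{(1+|y|)^N}{(1+|x|)^N},\qquad \int_{\RR^n}|\pt H_s(y)|(1+|y|)^Ndy\leq Cs^{-1/2}.
$$
These give $\pt v_2=O(r^{-N})$, so its flux tends to zero as well.
\end{proof}

\begin{Rk}\label{t0}
At $t=0$ the limit in (\ref{rate}) need not exist, however large $\tau$ and $q$ are. On $\RR^n$ take $g(0)=u^{4/(n-2)}\delta$, with $u=1+e^{-3r}\sin e^r$ for large $r$. Then (\ref{ale}) and (\ref{c2}) hold for every $\tau$, but $\pt_rR=\frac{4(n-1)}{n-2}\cos e^r+o(1)$.
\end{Rk}

\section{Second derivatives of the metric}

It remains to prove the last sentence of A). In \cite{DM} the bound (\ref{c2}) for $g(t)$ is referred to \cite{BKN}, and in \cite{Li} it is derived from the decay of higher derivatives of $g(0)$. We prove it directly, by gluing Taylor polynomials of the old coordinates as in Whitney's extension theorem.

Assume (\ref{c2}) for $g(0)$. Fix $t>0$, let constants depend on $t$, and work with $g=g(t)$ on $\{|x|>r_0\}$. For a point $q$ far out, put $\ep=|q|^{-\tau-2}$. Since $Rm$ and $\Gamma$ tend to zero, there are no conjugate points or short geodesic loops near $q$. So the geodesic ball $B_q$ of radius $2$ about $q$ has normal coordinates $z$.

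\smallskip
\emph{Step 1. On $B_q$ we have $\nabla z=O(1)$ and $\nabla^2z,\nabla^3z=O(\ep)$.}
Let $\theta_jdz^j$ be the radially parallel orthonormal coframe equal to $dz$ at $q$. Let $\omega_jdz^j$ be its connection form and $K$ the components of $Rm$ in it. For $a_j=s\theta_j(sz)$ and $b_j=s\omega_j(sz)$, $0\leq s\leq1$, Cartan's structure equations read
$$
\pt_sa_j=e_j+b_jz,\qquad \pt_sb_j=K(sz)(z,a_j),\qquad a_j=b_j=0\text{ at }s=0,
$$
where $e_j$ is the standard basis of $\RR^n$. If $K=O(\ep)$ in $C^k$, then differentiating this linear system in $z$ and using Gronwall's inequality shows that $\theta_j-e_j$ and $\omega_j$ are $O(\ep)$ in $C^k$. For $k\leq1$, the identity $\pt K=\theta*\nabla Rm+\omega*K$, its analogue for $\nabla Rm$, and Proposition \ref{decay} then give $K=O(\ep)$ in $C^{k+1}$. Starting from $k=0$, we find that $g=\delta+O(\ep)$ in $C^2$ in the coordinates $z$. This proves the claim.

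\smallskip
\emph{Step 2. Let $P_q:B_q\to\RR^n$ be the second order Taylor polynomial at $q$ of the map $x$ in the coordinates $z$. Then on $B_q$,}
\begin{equation}\label{taylor}
\nabla^3P_q=O(\ep),\qquad \nabla^k(P_q-x)=O(\ep)\quad(k=0,1,2).
\end{equation}
The linear coefficients of $P_q$ are $O(1)$ and the quadratic ones are $O(r^{-\tau-1})$. Step 1 gives $\nabla^2P_q=O(r^{-\tau-1})$ and $\nabla^3P_q=O(\ep)$. In the chart $x$, the components of $\nabla^2P_q$ thus have derivatives $\nabla^3P_q+\Gamma*\nabla^2P_q=O(\ep)$, so they vary by $O(\ep)$ on $B_q$. The components of $\nabla^2x^k$ are $-\Gamma^k_{ij}(t)$. They too vary by $O(\ep)$, by (\ref{close}) and by (\ref{c2}) for $g(0)$. The two Hessians agree at $q$, so $\nabla^2(P_q-x)=O(\ep)$. Integration along geodesics from $q$ gives the rest of (\ref{taylor}).

\smallskip
\emph{Step 3. Gluing.}
Choose a smooth $\eta\geq0$ with $\eta(0)=1$ and $\eta=0$ on $[1,\infty)$. For $p$ far out, set
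$$
\psi_q(p)=\frac{\eta(d(p,q)^2)}{\int\eta(d(p,q')^2)\,dV(q')},\qquad y(p)=\int\psi_q(p)P_q(p)\,dV(q).
$$
Since $d(\cdot,q)^2=|z|^2$, Step 1 bounds $\psi_q$ and its first three covariant derivatives uniformly. Near a fixed point $p$,
$$
y-x=\int\psi_q\,(P_q-x)\,dV(q),\qquad y-P_p=\int\psi_q\,(P_q-P_p)\,dV(q).
$$
By (\ref{taylor}), the first identity gives $\nabla^k(y-x)=O(r^{-\tau-2})$ for $k\leq2$, and the second gives $\nabla^3y=O(r^{-\tau-2})$.

The map $y$ commutes with $G$ by construction, and $y-x\to0$ in $C^1$. Hence $y$ is a chart at infinity with $|y|/r\to1$. In this chart the Christoffel symbols are the components of $-\nabla^2y=O(r^{-\tau-1})$, and the inverse metric $h^{ab}=\langle\nabla y^a,\nabla y^b\rangle$ satisfies
$$
\nabla^k(h^{ab}-\delta^{ab})=O(r^{-\tau-k}),\qquad k=0,1,2 .
$$
So (\ref{ale}) and (\ref{c2}) hold in the chart $y$, and Theorem \ref{mt} is proved.

When $\tau>\frac{n-2}2$, one also sees directly that the two charts give the same mass. With $\xi=y-x$, their fields $\beta_j$ differ by $\pt_i(\pt_i\xi_j-\pt_j\xi_i)+O(r^{-2\tau-2})$, and the first term has zero flux through every sphere by Stokes' theorem.

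\end{document}
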